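\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Enumerating integer hull vertices by guessing slacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jiang and Basu: if the maximal subdeterminants of the constraint matrix of a polytope are nonzero and bounded by a constant, then the vertices of its integer hull can be listed in polynomial time. The proof consists of Cramer's rule and one application of the pigeonhole principle, and the algorithm is the same exhaustive search in every dimension.
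\end{abstract}

\section{Vertices of integer hulls}

Let $P=\{x\in\R^n: Ax\le b\}$ be a polytope, where $A\in\Z^{m\times n}$ and $b\in\Z^m$. Its \emph{integer hull} is $\conv(P\cap\Z^n)$. A list of the vertices of the integer hull tells us whether $P$ has an integer point, and it solves every integer linear program over $P$ at once. In general this list can be exponentially long, and it is NP-hard to decide whether it is empty. Efficient enumeration therefore requires restrictions. Two natural quantities to restrict are the dimension $n$ and the largest absolute value $\Delta_A$ of an $n\times n$ subdeterminant of $A$.

\subsection{Fixed dimension}

For fixed $n$, Cook, Hartmann, Kannan and McDiarmid~\cite{CHKM} bounded the number of vertices of the integer hull by a polynomial in the encoding size of $A$ and $b$. With the help of Lenstra's algorithm~\cite{Lenstra}, the vertices can then also be found in polynomial time. The degree of the polynomial must grow with $n$, as shown by B\'ar\'any, Howe and Lov\'asz~\cite{BHL}.

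\subsection{Bounded subdeterminants}

A bound on $\Delta_A$ is not enough by itself, since the unit cube has $\Delta_A=1$ and $2^n$ vertices. Artmann et al.~\cite{AEGOVW} added the assumption that no $n\times n$ subdeterminant vanishes, and obtained a polynomial time algorithm for integer linear optimization. Jiang and Basu~\cite{JB} showed that the same assumptions allow one to list all vertices of the integer hull. Gribanov, Shumilov, Malyshev and Pardalos~\cite{GSMP} later gave an enumeration algorithm that is polynomial whenever $\Delta_A$ and $m-n$ are both fixed.

\section{Our contribution}\label{sec:contribution}

We give a simpler proof of the following result.

\begin{theorem}[Jiang and Basu {\cite[Theorem 2.1]{JB}}]\label{thm:main}
Fix a positive integer $\Delta$. Let $P=\{x\in\R^n:Ax\le b\}$ be a polytope, where $A\in\Z^{m\times n}$, $b\in\Z^m$, and every $n\times n$ subdeterminant of $A$ is nonzero and at most $\Delta$ in absolute value. Then the vertices of $\conv(P\cap\Z^n)$ can be listed in time polynomial in $n$ and the encoding size of $A$ and $b$.
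\end{theorem}

A vertex of $P$ is found by choosing $n$ inequalities and setting their slacks to zero. We show that a vertex of the integer hull is found in the same way, except that a constant number of these slacks may take values in $\{1,\dots,\Delta-1\}$. We write $[m]=\{1,\dots,m\}$, and $e_i$ denotes the $i$-th unit vector. For $I\subseteq[m]$, a subscript $I$ selects the rows of a matrix, or the entries of a vector, indexed by $I$.

\begin{definition}
A matrix $A\in\Z^{m\times n}$ is \emph{admissible} if $m>n$ and all its $n\times n$ subdeterminants lie in $\{\pm1,\dots,\pm\Delta\}$. Throughout, $K:=4\Delta^3$.
\end{definition}

\begin{theorem}\label{thm:pair}
Let $A$ be admissible, and suppose that $J\subseteq[m]$ satisfies $K<|J|\le n$. Then $m=n+1$, and $Az=e_i-e_j$ for some $z\in\Z^n$ and some distinct $i,j\in J$.
\end{theorem}

\begin{theorem}\label{thm:slack}
Let $A$ be admissible, let $b\in\Z^m$, and let $v$ be a vertex of $\conv\{x\in\Z^n:Ax\le b\}$. Let $I$ index the $n$ smallest entries of the slack vector $s:=b-Av$, with ties broken arbitrarily. Then all entries of $s_I$ lie in $\{0,\dots,\Delta-1\}$, and at most $K$ of them are nonzero.
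\end{theorem}

Given these two statements, the main theorem is a matter of counting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le n$, then $Ad\le0$ for some $d\neq0$, so the bounded set $P$ is empty. We may therefore assume that $A$ is admissible. The algorithm has two steps.
\begin{enumerate}
\item For each $I\subseteq[m]$ of size $n$, and each $t\in\{0,\dots,\Delta-1\}^I$ with at most $K$ nonzero entries, compute $A_I^{-1}(b_I-t)$. Let $V$ be the set of computed points that lie in $P\cap\Z^n$.
\item Output each $v\in V$ that does not lie in $\conv(V\setminus\{v\})$.
\end{enumerate}
By Theorem~\ref{thm:slack}, every vertex of the integer hull is found in Step 1, with $t=s_I$. Hence $\conv(V)=\conv(P\cap\Z^n)$, and Step 2 outputs exactly the vertices of this polytope.

There are at most $m^K$ choices of $I$. This is clear if $n\le K$; otherwise Theorem~\ref{thm:pair} with $J=[n]$ gives $m=n+1$, and there are $m$ choices. Each $t$ is a sum of $K$ vectors of the form $ce_j$ with $c\in\{0,\dots,\Delta-1\}$ and $j\in I$, so there are at most $(n\Delta)^K$ choices of $t$. Thus Step 1 solves at most $(mn\Delta)^K$ systems of linear equations, and Step 2 solves one linear feasibility problem for each point of $V$. All these problems have polynomial size and can be solved in polynomial time~\cite[Chapters 3 and 13]{Schrijver}.
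\end{proof}

Several ingredients have precedents. Excluding a point as a vertex by writing it as a midpoint, with the direction supplied by the pigeonhole principle, goes back to Gomory~\cite{Gomory}, and it is applied to cones in~\cite{JB}. That some $n$ independent inequalities have slack below $\Delta$ at each vertex is due to Gribanov, Malyshev and Shumilov~\cite[Theorem 1]{GMS}; see also~\cite[Lemma 1]{AEGOVW}. Sparsity bounds for vertices appear in~\cite{ADEOW,BJK,GSMP}. That $m\le n+1$ for large $n$ was proved in~\cite[Lemma 7]{AEGOVW} by applying the pigeonhole principle to the columns of a Hermite normal form. The threshold on $n$ was lowered to $O(\Delta^3)$ in~\cite{GMPV} and to $O(\Delta)$ in~\cite{KKS}.

Our proof of Theorem~\ref{thm:pair} is a coordinate-free form of the argument in~\cite{AEGOVW,GMPV}. The simplification comes from noticing that the collision which forces $m=n+1$ also yields an integer vector that moves one unit of slack from one inequality to another and changes no other slack. This makes the slack vectors of vertices sparse, and exhaustive search does the rest.

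Theorems~\ref{thm:pair} and~\ref{thm:slack} are proved in Section~\ref{sec:proofs}, without using any of the results just cited. Section~\ref{sec:conclude} discusses the running time and compares the argument with the earlier proofs.

\section{Proofs of Theorems~\ref{thm:pair} and~\ref{thm:slack}}\label{sec:proofs}

Let $a_1,\dots,a_m$ be the rows of the admissible matrix $A$. Both proofs use the following standard facts.

\begin{lemma}\label{lem:basis}
Let $I\subseteq[m]$ have size $n$, and put $D:=|\det A_I|\le\Delta$. Let $r_j$, $j\in I$, be the columns of $A_I^{-1}$, so that $a_j\cdot r_j=1$ and $a_i\cdot r_j=0$ for $i\in I\setminus\{j\}$.
\begin{enumerate}[(a)]
\item $Dr_j\in\Z^n$ for all $j\in I$.
\item $D\,a_k\cdot r_j\in\{\pm1,\dots,\pm\Delta\}$ for all $j\in I$ and $k\notin I$.
\item The lattice generated by the $r_j$ is a union of $D$ cosets of $\Z^n$.
\end{enumerate}
\end{lemma}

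\begin{proof}
Part (a) is Cramer's rule. For (b), we have $a_k=\sum_{i\in I}(a_k\cdot r_i)\,a_i$, so replacing the row $a_j$ of $A_I$ by $a_k$ multiplies the determinant by $a_k\cdot r_j$. Up to sign, the result is an $n\times n$ subdeterminant of $A$. For (c), the lattice $A_I^{-1}\Z^n$ contains $\Z^n$ and has determinant $1/D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}

\begin{proof}
Extend $J$ to a set $I\subseteq[m]$ of size $n$, and define $r_j$ as in Lemma~\ref{lem:basis}. Choose $L\subseteq[m]\setminus I$ with $|L|=\min\{2,m-n\}$. Give each $j\in J$ the label
\[
\bigl(\,r_j+\Z^n,\ (a_k\cdot r_j)_{k\in L}\,\bigr).
\]
By Lemma~\ref{lem:basis} (b) and (c), there are at most $\Delta(2\Delta)^2=K$ labels. So two distinct indices $i,j\in J$ have the same label. Then $z:=r_i-r_j$ is a nonzero integer vector with
\begin{equation}\label{eq:z}
a_i\cdot z=1,\qquad a_j\cdot z=-1,\qquad a_k\cdot z=0\quad\text{for all }k\in(I\cup L)\setminus\{i,j\}.
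\end{equation}
In particular, $z$ is orthogonal to $n-2+|L|$ rows of $A$. Any $n$ rows are linearly independent, so $|L|=1$, that is, $m=n+1$. Hence $I\cup L=[m]$, and~\eqref{eq:z} says that $Az=e_i-e_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slack}}

\begin{proof}
The entries of $s$ are nonnegative integers. No nonzero $z\in\Z^n$ satisfies
\begin{equation}\label{eq:midpoint}
|a_k\cdot z|\le s_k\qquad\text{for all }k\in[m],
\end{equation}
because the vertex $v$ would then be the midpoint of the feasible integer points $v+z$ and $v-z$.

Suppose that $s_j\ge\Delta$ for some $j\in I$. By the choice of $I$, also $s_k\ge\Delta$ for all $k\notin I$. By Lemma~\ref{lem:basis} (a) and (b), $z:=Dr_j$ is a nonzero integer vector with $a_k\cdot z=0$ for $k\in I\setminus\{j\}$, and with $|a_k\cdot z|\le\Delta\le s_k$ both for $k=j$ and for $k\notin I$. Thus $z$ satisfies~\eqref{eq:midpoint}, a contradiction.

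Suppose that $J:=\{j\in I:s_j\ge1\}$ has more than $K$ elements. Theorem~\ref{thm:pair} gives $z\in\Z^n$ with $Az=e_i-e_j$ for distinct $i,j\in J$. This $z$ is nonzero and satisfies~\eqref{eq:midpoint}, again a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

The proof bounds the number of vertices by $(mn\Delta)^{4\Delta^3}$, independently of $b$. It does not require $P$ to be full-dimensional. It also covers rational $b$, since rounding $b$ down does not change $P\cap\Z^n$.

We chose $K$ to keep the proof short, and the resulting exponent is not the best known: for $m=n+1$, the exponent of $n$ in~\cite{GSMP} is logarithmic in $\Delta$. Our algorithm achieves this too if one labels subsets instead of single indices, following an idea of Eisenbrand and Shmonin~\cite{ES}. In the setting of Theorem~\ref{thm:slack} with $m=n+1$, let $k$ be the index outside $I$, let $J$ be the support of $s_I$, and put $p=|J|$. For $X\subseteq J$, put $r_X=\sum_{j\in X}r_j$ and give $X$ the label $(r_X+\Z^n,\,a_k\cdot r_X)$. By Lemma~\ref{lem:basis}, there are at most $\Delta(2p\Delta+1)$ labels. If $X\neq Y$ had the same label, then $r_X-r_Y$ would be a nonzero integer solution of~\eqref{eq:midpoint}. Hence $2^p\le\Delta(2p\Delta+1)$, and in this case the algorithm may be run with $O(\log(2\Delta))$ in place of $K$.

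\medskip
\noindent{\bf Other proofs of Theorem~\ref{thm:main}.} We know of three earlier routes to the theorem.
\begin{enumerate}[(i)]
\item Jiang and Basu~\cite{JB} treat small $n$ by~\cite{CHKM}, and reduce large $n$ to simplices by~\cite[Lemma 7]{AEGOVW}. For thin simplices they compare facet widths through the Hermite normal form and analyze a branching tree. For wide simplices they pass to corner polyhedra.
\item An argument of Paat, outlined in~\cite[Section 4]{JB}, uses the mixed-integer reformulation and the bound on $m-n$ from~\cite{PSW}. It then applies~\cite{CHKM} to the faces of $P$ of a certain constant dimension.
\item After the reduction to simplices in (i), one can instead invoke the more general algorithm of~\cite[Corollary 3]{GSMP}. That algorithm rests on a reformulation through the Smith normal form, together with sparsity and proximity theorems.
\end{enumerate}
Each route combines a bound on the number of rows, a separate structural analysis, and an enumeration algorithm for fixed dimension. Here the first two come from the single collision in Theorem~\ref{thm:pair} together with the midpoint test~\eqref{eq:midpoint}, and the third is not needed. The only subroutines are Gaussian elimination and linear programming.

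\end{document}
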